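\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\tX}{\widetilde X}
\newcommand{\Wh}{\operatorname{Wh}}

\begin{document}

\title{Ironing a knotted sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far an isotopy can reduce the critical points of the height function on a knotted sphere $K^n\subset\R^{n+2}$, $n\ge6$, with an arbitrary knot group $\pi$. The attainable numbers of critical points are the ranks of certain chain models of the complement over the cord ring $\Z+(1-m)\Z\pi$, where $m$ is a meridian. This gives the infimum of the total absolute curvature in the isotopy class of $K$. We also prove the analogue of the Cappell--Shaneson meridional rank conjecture in every dimension $n\ge3$.
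\end{abstract}
\maketitle

\section{Introduction}

The \emph{total absolute curvature} of a closed submanifold $K$ of Euclidean space is the average number of critical points of a linear function on $K$. Let $\tau(K)$ be its infimum over the isotopy class of $K$. For a classical knot, $\tau(K)$ is twice the bridge number \cite{Milnor50}. The problem of finding such infima in higher dimensions goes back to Chern and Lashof \cite{CL} and Kuiper \cite{Kuiper}, see also \cite{KM}. We solve it for knotted spheres $K^n\subset\R^{n+2}$ with $n\ge6$. To this end we single out, among the chain complexes of the knot complement, the \emph{cord models}. By our main result, Theorem~\ref{thm:main}, the knot can be isotoped to have $c_j$ critical points of index $j$ for all $j$ exactly when it has a cord model with ranks $c_0,\dots,c_n$. In particular, $\tau(K)$ depends only on the simple homotopy type of the exterior together with its boundary.

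The case of two critical points is Levine's unknotting theorem \cite{Levine}, and an early lower bound for $\tau$ is due to Ferus \cite{Ferus}. The closest earlier work is that of Sharpe \cite{Sharpe}. Using embedded handle theory (cf.~\cite{Rourke,Perron}), he computed $\tau$ in high dimensions, under restrictions on the fundamental groups when the codimension is two. For the knot group $\Z$ our theorem amounts to counting cells of the complement, and we claim no novelty there. The point of the present paper is that the group is arbitrary.

For other groups, counting cells gives the wrong answer. Spin the $(p,p+1)$ torus knot to dimension $n$. The exterior of the result is built from a number of handles that is bounded independently of $p$. But its group cannot be generated by fewer than $p$ meridians \cite{RZ}. So every height function has at least $p$ minima and $p$ maxima, and $\tau\ge4p-2$. Thus the handles which come from a height function are special. There is a constraint in every index: their incidence numbers lie in the subring $\Z+(1-m)\Z\pi$ of the group ring, where $m$ is a meridian. A ring of this kind is known from knot contact homology as the cord algebra \cite{Ng,CELN}.

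We show that this constraint, along with a Wirtinger condition at the two ends, is the only one. The plan follows the realization of chain complexes by ordinary handle decompositions \cite{Wall,Sharko}. We do not follow the knot through an isotopy. We exhibit the half-balls which are to descend from the new critical points, and we recognize what lies between them as a product by applying the $s$-cobordism theorem to the complement.

The first step of the proof works in lower dimensions as well. The \emph{bridge number} of $K$ is the least number of local minima of a Morse height function in its isotopy class. The \emph{meridional rank} is the least number of meridians which generate the group. Cappell and Shaneson asked whether the two agree for classical knots \cite[Problem 1.11]{Kirby}. This is known for many families, see e.g.~\cite{RZ,BBK}, and Joseph and Pongtanapaisan \cite{JP} studied the question for knotted surfaces. Theorem~\ref{thm:bridge} gives the equality for all closed $K^n\subset\R^{n+2}$ with $n\ge3$. We prove nothing new for $n=1,2$.

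\section{Geometry of a height function}

\subsection{Notations}
We work in the smooth category. Let $K$ be a non-empty closed $n$-dimensional submanifold of $S=\R^{n+2}\cup\{\infty\}$, where $n\ge3$. The {\bf exterior} $X$ is the compact manifold obtained from $S$ by replacing $K$ with its normal circle bundle. For $Z\subset S$ we put $K_Z=K\cap Z$ and write $X_Z$ for the preimage of $Z$ in $X$. Let $\pi=\pi_1(X)$. An arc from the base point to $K$ defines a {\bf meridian}: follow the arc, go once around $K$, and return.

We call $K$ a {\bf knot} if it is a homotopy sphere. In that case $\partial X=K\times S^1$. Let $\pi$ act on the universal cover $\tX$ from the left, and let $\tX_Z$ be the preimage of $X_Z$. We fix a component $T\cong K\times\R$ of $\partial\tX$. Its stabilizer is generated by a meridian $m$ of infinite order. The quotient $\langle m\rangle\backslash T$ is a copy of $\partial X$ and defines a class
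$$[\partial X]\in H_{n+1}(\langle m\rangle\backslash\tX).$$

We set $\Lambda=\Z\pi$. Note that $1-m$ is not a zero divisor in $\Lambda$. The {\bf cord ring} is the subring
$$R:=\Z+(1-m)\Lambda\subset\Lambda .$$
Modules are left modules, and the rows of a matrix are the images of the basis vectors. A star denotes the transpose combined with the involution $g\mapsto g^{-1}$. An invertible matrix or a chain equivalence is {\bf simple} if its torsion vanishes in the Whitehead group $\Wh(\pi)$, see \cite{Milnor66}.

\subsection{Sweeps and membranes}
A {\bf sweep} is a Morse function $F$ on $S$ with only two critical points, both off $K$, whose restriction to $K$ is Morse. From now on, ``critical point'' and ``index'' refer to $F|_K$. We write $c_j(F)$ for the number of critical points of index $j$. A {\bf slab} is the region between two nested balls in $S$ whose boundaries are transverse to $K$, for instance between two regular levels of a sweep.

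Let $B$ be such a ball. A {\bf $j$-membrane} on $B$ is a $(j+1)$-dimensional half-ball $\Delta$ embedded outside the interior of $B$, with flat face $\Delta\cap K$ and round face $\Delta\cap\partial B$, both intersections being clean. The flat face is the {\bf core} of $\Delta$ and the round face is its {\bf base}. Near a critical point of index $j$ there are coordinates $(\xi,\eta,y,z)\in\R^j\times\R^{n-j}\times\R\times\R$ with
\begin{equation}\label{eq:local}
K=\{y=z=0\},\qquad F=\mathrm{const}-|\xi|^2+|\eta|^2-y.
\end{equation}
The set $\{\eta=z=0,\ y\ge0\}$, continued downwards along a gradient-like field, is the {\bf descending} membrane of the point. Similarly $\{\xi=z=0,\ y\le0\}$ gives the {\bf ascending} membrane, which is the descending one for $-F$.

A sweep is {\bf ordered} if it comes with regular levels $N_{-1},\dots,N_n$, in increasing order, with the following properties. All critical points of index $j$ lie in the slab $Z_j$ between $N_{j-1}$ and $N_j$. Their descending membranes are disjoint and reach $N_{j-1}$, and their ascending membranes are disjoint and reach $N_j$.

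\begin{proposition}\label{prop:sweeps}
\begin{enumerate}
\item A sweep with numbers $c_0,\dots,c_n$ exists if and only if $K$ is isotopic to a submanifold of $\R^{n+2}$ on which a linear function is Morse with these numbers of critical points. The minimum of $\sum c_j$ is $\tau(K)$.
\item Any sweep can be ordered without changing the $c_j$. The same rearrangement can be done within the slab between any two regular levels.
\item The pair $(Z_j,K_{Z_j})$ is a regular neighborhood of the union of $N_{j-1}$ and the descending membranes. Conversely, a regular neighborhood of a ball $B$ and disjoint membranes on $B$ is a ball $B'$. The slab between $B$ and $B'$ carries a submersion to an interval whose restriction to $K$ is Morse and has exactly these descending membranes. The order of the critical values can be prescribed.
\end{enumerate}
\end{proposition}

\begin{proof}
A linear function on a ball containing $K$ extends to a sweep. Conversely, remove from $S$ the closure of a gradient line of $F$ which misses $K$. What remains is a copy of $\R^{n+1}\times\R$ whose horizontal hyperplanes are levels of $F$. By the disc theorem this chart is isotopic to the standard one on compact sets. The formula for $\tau$ follows by averaging and by stretching the height direction \cite{Kuiper,Sharpe}.

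Part (2) and the first half of (3) are standard embedded Morse theory \cite{Perron,Sharpe,BP}. For the converse in (3), bundles over discs are trivial, so every membrane has a neighborhood like the one in \eqref{eq:local}. This thickens its base to a handle $D^j\times D^{n-j}\subset\partial B$ attached to $K_{\partial B}$. The trace of the ambient surgery on these handles lies in $\partial B\times[0,1]$ and has the required critical points. By the first half of (3), the resulting pair is diffeomorphic to the given regular neighborhood.
\end{proof}

If $\Delta$ is a single membrane with core $c$, then $X_{B'}$ collapses to $X_B\cup\Delta\cup(c\times S^1)$. Adding $\Delta$ is an elementary expansion, and $c\times S^1$ contributes one more cell. So a critical point of index $j$ adds a $(j+1)$-cell to the exterior when it is passed upwards, and an $(n-j+1)$-cell when it is passed downwards. For an ordered sweep the inclusions therefore give
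\begin{equation}\label{eq:pi}
\pi_1(X_{N_j})=\pi_1(X_{Z_j})=\pi,\qquad 1\le j\le n-2.
\end{equation}

\subsection{The tubes and the cord ring}
For the rest of this section $K$ is a knot. We orient each membrane and lift it to $\tX$ with its core in $T$. The lift is unique up to a power of $m$. The {\bf tube} of a $j$-membrane $\Delta$ on $B$ with core $c$ is
$$t(\Delta):=(1-m)\Delta\pm c\times[0,1].$$
Here $c\times[0,1]\subset T$ runs from $c$ to $mc$, and the sign makes $t(\Delta)$ a cycle modulo $\tX_B$. It is the class of the cell found above. In the coordinates \eqref{eq:local} the tube is represented by the embedded disc
\begin{equation}\label{eq:disc}
\eta=\eta_0,\qquad y=z^2/\epsilon-\epsilon,
\end{equation}
which misses $K$ and has its boundary on $\partial B$. By varying $\eta_0$ we obtain, for $j<n$, any number of disjoint parallel copies of this disc and of $\Delta$ itself.

An ordered sweep thus gives a based chain complex
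$$A(F)\colon\quad 0\to\Lambda\xrightarrow{d_{n+2}}\Lambda^{c_n}\xrightarrow{d_{n+1}}\cdots\xrightarrow{d_2}\Lambda^{c_0}\xrightarrow{d_1}\Lambda\to0,$$
with a simple equivalence to $C_*(\tX)$. The outer terms come from the two extrema of $F$ on $S$. The inner term $A_{j+1}(F)=H_{j+1}(\tX_{Z_j},\tX_{N_{j-1}})$ has the tubes of the descending $j$-membranes as its basis. Apart from the bases, the complex depends only on the slabs.

\begin{proposition}\label{prop:cord}
The matrices $d_2,\dots,d_{n+1}$ have entries in $R$.
\end{proposition}

\begin{proof}
The quotient $A(F)/(1-m)A(F)$ is the chain complex of $\langle m\rangle\backslash\tX$. There the tube of $\Delta$ becomes the chain $c\times S^1$ in $\langle m\rangle\backslash T$. These chains span a subcomplex, which is a shifted copy of the Morse complex of $K$. So modulo $(1-m)A(F)$ the boundary of a tube is an integral combination of tubes.
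\end{proof}

Hence the $R$-span of the tubes is a free $R$-complex $C(F)$, which we grade by the index. An element of $C_j(F)$ has a {\bf reduction} modulo $(1-m)A(F)$, an integral combination of cores. A basis of $C_j(F)$ is {\bf good} if it differs from the basis of tubes by a simple matrix which is invertible over $R$.

\subsection{The two ends}\label{sec:ends}
A {\bf Wirtinger presentation} consists of a column $g=(g_i)$ of elements of $\pi$ and a list of triples $\rho=(i,k,w)$, where $w$ is a word in the meridians $x_l=g_l^{-1}mg_l$. We require that $g_iw=g_k$ in $\pi$ for each triple, and that the generators $x_l$ with the relations $x_k=w^{-1}x_iw$ present $\pi$. Using Fox derivatives, we attach to it the matrices
$$\Gamma_{\rho l}=\delta_{kl}-\delta_{il},\qquad \Phi_{\rho l}=g_i\,\frac{\partial w}{\partial x_l}\,g_l^{-1}.$$

An ordered sweep defines such a presentation. Let $o$ be a lift of the minimum of $F$ on $S$. The $0$-membranes are arcs $a_i$ running from points $g_io$ to $T$. The tube $t_i$ of $a_i$ is a path from $g_io$ to $mg_io$, so $g_i^{-1}t_i$ is the lift of $x_i$ starting at $o$. The base of a $1$-membrane can be deformed below $N_0$, with its ends staying on $T$, to a path which goes down some $a_i$, along a word $w$, and up some $a_k$. Then $g_iw=g_k$, and the tube imposes the relation $x_k=w^{-1}x_iw$. The boundary of this membrane is its core together with $a_k-a_i+\sum_l\Phi_{\rho l}t_l$. Therefore
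\begin{equation}\label{eq:bottom}
d_1=(m-1)g,\qquad d_2=\Gamma+(1-m)\Phi.
\end{equation}

The descending membranes themselves, with the two extrema, are the cells of a complex $A^{\rm rel}(F)$ computing the homology of $(\tX,\partial\tX)$. The natural chain map $A(F)\to A^{\rm rel}(F)$ sends the tube of any membrane $\Delta$ to $(1-m)\Delta$. In particular it is injective. The first two differentials of $A^{\rm rel}(F)$ are $-g$ and $\Gamma+\Phi(1-m)$.

The disc \eqref{eq:disc} meets the ascending membrane of its critical point once, transversely, and misses the other ascending membranes of that index. So, for suitable lifts and orientations, Poincar\'e duality identifies the based complex $A(F)$ with the dual of $A^{\rm rel}(-F)$. If primes refer to the Wirtinger presentation of $-F$, then after adjusting the signs of the bases
\begin{equation}\label{eq:top}
d_{n+2}=(g')^*,\qquad d_{n+1}=\bigl(\Gamma'+\Phi'(1-m)\bigr)^*.
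\end{equation}
The rows of $\Gamma'$ sum to zero. Hence in any complex satisfying \eqref{eq:top}, the sum $\sigma$ of the basis vectors of degree $n+1$ is a cycle modulo $1-m$. In $A(F)$ this cycle involves each $n$-dimensional core once, so it represents $\pm[\partial X]$.

\section{The cord models and the isotopy}

\subsection{The cord models and their ranks}
A {\bf cord model} of a knot $K$ with {\bf ranks} $c_0,\dots,c_n$ is a based complex
$$A\colon\quad 0\to\Lambda\xrightarrow{d_{n+2}}\Lambda^{c_n}\xrightarrow{d_{n+1}}\cdots\xrightarrow{d_2}\Lambda^{c_0}\xrightarrow{d_1}\Lambda\to0$$
with the following properties.
\begin{enumerate}
\item[(a)] The matrices $d_2,\dots,d_{n+1}$ have entries in $R$.
\item[(b)] The equations \eqref{eq:bottom} and \eqref{eq:top} hold for some pair of Wirtinger presentations.
\item[(c)] There is a simple chain equivalence $A\to C_*(\tX)$ which takes the class of $\sigma$ to $\pm[\partial X]$.
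\end{enumerate}
We have just seen that $A(F)$ is a cord model for every ordered sweep $F$. The main theorem provides a converse.

\begin{theorem}\label{thm:main}
Let $K^n\subset\R^{n+2}$ be a knot with $n\ge6$. Then $K$ is isotopic to a knot on which a linear function is Morse, with exactly $c_j$ critical points of index $j$ for each $j$, if and only if $K$ has a cord model with ranks $c_0,\dots,c_n$.
\end{theorem}

Together with Proposition~\ref{prop:sweeps}(1) this gives the total curvature.

\begin{corollary}
For $n\ge6$ the number $\tau(K)$ is the minimum of $c_0+\dots+c_n$ over the cord models of $K$. Two knots have the same $\tau$ whenever there is a homotopy equivalence of their pairs $(X,\partial X)$ which is simple on $X$.
\end{corollary}

\begin{remark}
If $X$ is a homotopy circle, there is a cord model with ranks $1,0,\dots,0,1$, which recovers \cite{Levine} for $n\ge6$. One cannot hope to turn the corollary into an algorithm, since already the triviality of a knot is undecidable \cite{NW}.
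\end{remark}

For the extrema alone we need fewer hypotheses.

\begin{theorem}\label{thm:bridge}
Let $K^n\subset\R^{n+2}$, $n\ge3$, be a closed submanifold of meridional rank $\mu$. Then $K$ is isotopic to a submanifold on which a linear function is Morse with exactly $\mu$ local minima and $\mu$ local maxima. The bridge number of $K$ equals $\mu$.
\end{theorem}

\subsection{Moves and product slabs}
We list the ways in which we will change a sweep. Call a slab $Y$ with lower boundary $N$ a {\bf product} if $(Y,K_Y)\cong(N,K_N)\times[0,1]$. On a product slab between two levels, a sweep can be replaced by one without critical points.

\begin{proposition}\label{prop:moves}
Let $p$ and $q$ be critical points with consecutive values $F(p)<F(q)$, and let $N$ be a level between them. Let $D_p,D_q\subset N$ be the bases of the ascending membrane of $p$ and the descending membrane of $q$.
\begin{enumerate}
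\item If $D_p\cap D_q=\emptyset$, then $q$ can be lowered below $p$.
\item If $D_p\cap D_q$ is a single point, at which $\partial D_p$ and $\partial D_q$ have complementary dimensions and meet transversely in $K_N$, then $p$ and $q$ can be cancelled.
\end{enumerate}
Furthermore:
\begin{enumerate}
\item[(3)] A cancelling pair of indices $j,j+1$ can be created in a small ball around any regular point of $F|_K$. Any isotopy of a regular level $(N,K_N)$ can be applied to the bases arriving from above.
\item[(4)] Let $n\ge4$ and let $Y$ be a slab with boundaries $N,N'$ such that $K_Y\cong K_N\times[0,1]$. Suppose that $X_N\subset X_Y$ is a simple homotopy equivalence and that $X_{N'}\subset X_Y$ is an isomorphism on $\pi_1$. Then $Y$ is a product.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) and (2) see \cite[\S\S4, 5]{BP} and \cite{Perron,Rourke}. In (3) the pair is created by a local cubic deformation of $F$, and the isotopy is realized by changing the gradient-like field in a collar of $N$. In (4) the product structure of $K_Y$ extends to a tubular neighborhood. By duality $X_Y$ is a relative $h$-cobordism. It has zero torsion and dimension at least $6$, so the $s$-cobordism theorem \cite{Kervaire,Milnor66} extends the product structure over it.
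\end{proof}

Let $K$ be a knot, let $F$ be ordered and let $1\le j\le n-2$. Create a pair of indices $j,j+1$ at a point of $K_{N_j}$ away from the bases of the membranes in $Z_j$ and $Z_{j+1}$. The incidence number of the new pair is a unit of $\Z[m^{\pm1}]$, so we can take it to be $1$. The other new entries of that matrix vanish, and then so do the new entries of the adjacent matrices because $d^2=0$. Thus $C(F)$ acquires a direct summand $R\xrightarrow{1}R$. We call a direct sum of such complexes {\bf elementary}.

\subsection{The extrema and the proof of Theorem \ref{thm:bridge}}
The next lemma is an embedded form of handle trading \cite{Wall}. Here $K$ is any closed submanifold and $n\ge3$.

\begin{lemma}\label{lemma:extrema}
Suppose that from each of two points off $K$ we are given a family of arcs to $K$ whose meridians generate $\pi$. Let the arcs be disjoint apart from their initial points. Then there is an ordered sweep whose descending membranes of index $0$ and ascending membranes of index $n$ are these two families.
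\end{lemma}

\begin{proof}
Proposition~\ref{prop:sweeps}(3) defines $F$ on two balls around the two families. The slab between the balls is diffeomorphic to $S^{n+1}\times[0,1]$, so $F$ extends to a sweep. We order it within this slab. Suppose that the slab contains a minimum of $F|_K$, and let $p$ be the highest one. We will trade $p$ for a point of index $2$.

The base $D\subset N_0$ of the ascending membrane of $p$ is an $n$-disc bounded by a component of $K_{N_0}$. The meridians of the components of $K$ form a basis of $H_1(X;\Z/2)$. So the component of $K$ through $p$ also contains a prescribed minimum $p'$. Choose an arc $\gamma\subset N_0$ from $\partial D$ to the component of $K_{N_0}$ belonging to $p'$, whose interior misses $K$ and $D$. By general position it misses the bases of the $1$-membranes, so we may also regard it as an arc in $N_1$.

A connected $1$-handlebody of dimension $n\ge3$ has connected boundary. Hence the ends of $\gamma$ lie on the same component of $K_{N_1}$, and we can close $\gamma$ up by a path in $\partial X_{N_1}$. The group $\pi_1(N_0\setminus(K\cup D))$ contains the prescribed meridians, so it maps onto $\pi$. After inserting a loop into $\gamma$, the closed curve is therefore trivial in $\pi$. By \eqref{eq:pi} it is trivial in $X_{N_1}$. So $\gamma$ is homotopic in $X_{N_1}$, with its ends on the boundary, to a small trivial arc. Since $\dim N_1\ge4$, it is isotopic to such an arc.

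Now create a pair of indices $1,2$ just above $N_1$. The base of the new point $q$ of index $1$ is a small trivial arc, and we move it to $\gamma$. By Proposition~\ref{prop:moves} we can lower $q$ below the other points of index $1$ and cancel it against $p$.

In this way we remove all unwanted minima. The same argument for $-F$ trades the unwanted maxima for points of index $n-2>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bridge}]
The $1$-cells of the exterior given by an ordered sweep are meridians, one for each minimum. So the bridge number is at least $\mu$. For the rest apply Lemma~\ref{lemma:extrema} to two families of $\mu$ arcs, and then Proposition~\ref{prop:sweeps}(1).
\end{proof}

\subsection{Change of membranes and the proof of Theorem \ref{thm:main}}
From now on $K$ is a knot and $n\ge6$. Let $A$ be a cord model. Let $C$ be the $R$-span of its inner bases, graded so that $C_j\subset A_{j+1}$. We first compare $C$ with the complex of some sweep.

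\begin{lemma}\label{lemma:compare}
There are an ordered sweep $F$, whose extrema are given by the columns $g$ and $g'$ of the model, and a chain equivalence $\psi\colon C\to C(F)$ over $R$. It is the identity in degrees $0$ and $n$, and $\Lambda\otimes_R\psi$ is simple.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:extrema} we can choose $F$ so that $A(F)$ has the same $d_1$ and $d_{n+2}$ as $A$. Property (c) gives a simple equivalence $\varphi\colon A\to A(F)$. Changing the sign of $\varphi$, and the signs of the bases of $A(F)$ in degrees $n+1$ and $n+2$, we may assume that $\varphi$ is the identity on $H_0=\Z$ and preserves the class of $\sigma$. We improve $\varphi$ by chain homotopies.

Step 1: the ends. Since $H_1(\tX)=0$, the usual lifting argument makes $\varphi$ the identity in degrees $0$ and $1$. At the top we pass to cochains with values in $\Lambda$. The last coboundary map is the same for both complexes. It is split surjective with a free kernel $\Omega$. Evaluation on $\sigma$ gives a map $\zeta\colon\Omega\to\Lambda/(1-m)\Lambda$, which vanishes on the coboundaries of either complex and satisfies $\zeta\varphi^*=\zeta$.

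For $A(F)$, duality identifies $\zeta$ with the boundary map $H_1(\tX,\partial\tX)\to H_0(\partial\tX)$. So $\zeta$ is injective on the cohomology of $A(F)$, and hence on that of $A$. Thus $\varphi^*f-f$ is a coboundary for all $f\in\Omega$. Choose primitives of these coboundaries on a basis of $\Omega$. If $e$ generates a complement of $\Omega$, send the coboundary of $e$ to $\varphi^*e-e$. This defines a homotopy which makes $\varphi$ the identity in degrees $n+1$ and $n+2$.

Step 2: the coefficients. Now $\varphi$ restricts to a simple equivalence of the inner parts. Let $\bar C$ be the $\Z$-span of the inner bases in $A/(1-m)A$. It is a complex by (a), isomorphic to the inner part of $\Z\otimes_\Lambda A$. So it is equivalent to the shifted Morse complex of the homotopy sphere $K$. Therefore $\bar C$ is the sum of a copy of $\Z$ in degree $1$, a copy of $\Z$ in degree $n+1$, and acyclic pieces $\Z u\to\Z\,du$.

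There are two chain maps from $\bar C$ to $A(F)/(1-m)A(F)$. One is induced by $\varphi$. The other is given by the integral matrices of $\Z\otimes_\Lambda\varphi$. Their difference $\delta$ vanishes in degrees $1$ and $n+1$. Put $h(du)=\delta(u)$ on each acyclic piece, and let $h$ vanish on the other generators. Then $\delta=dh+hd$, and $h=0$ in degrees $\ge n$. Lifting the values of $h$ on the basis gives a $\Lambda$-linear map $H$ which is zero outside degrees $1,\dots,n-1$. By (a), the map $dH+Hd$ induces $\delta$ on $\bar C$. After subtracting it, $\varphi$ has entries in $R$ in all inner degrees.

This may have changed $\varphi$ in degree $1$, where now $\varphi(e)=e+(1-m)\beta_e$ for each basis vector $e$. Applying $d_1$ shows that $\beta_e$ is a cycle, so $\beta_e=d\gamma_e$. The homotopy $e\mapsto(1-m)\gamma_e$ has entries in $R$ and restores the identity in degree $1$.

Step 3: the equivalence. Let $\psi\colon C\to C(F)$ be the restriction of $\varphi$. The kernel of $C\to\bar C$ is $1-m$ times the inner part of $A$, and so is isomorphic to that inner part. Hence $\psi$ is a homology isomorphism on this kernel and on the quotient $\bar C$. Being a homology isomorphism of bounded free complexes, $\psi$ is a chain equivalence.
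\end{proof}

\begin{lemma}\label{lemma:stable}
After creating cancelling pairs in $F$, there are an elementary complex $E$ in degrees $1,\dots,n-1$ and an isomorphism $C\oplus E\to C(F)$. It is the identity in degrees $0$ and $n$ and takes the given bases to good bases.
\end{lemma}

\begin{proof}
For $2\le j\le n-1$ take the elementary complex with $C_j(F)$ in degrees $j$ and $j-1$, and map it to $C(F)$ by the identity and by $d$. Let $E$ be the sum of these complexes. Together with $\psi$ we obtain an equivalence $C\oplus E\to C(F)$, which is onto in degrees $\ge2$ and bijective in degrees $0$ and $n$. It is onto in degree $1$ as well. Indeed, the image contains the boundaries, $\psi$ is onto on $H_1$, and $\psi$ is injective on $H_0$.

The kernel is a contractible complex of stably free modules in degrees $1,\dots,n-1$. So it splits off, and it becomes elementary after we enlarge $E$. We realize it by cancelling pairs and obtain an isomorphism $\theta\colon C\oplus E\to C(F)$ whose total torsion is zero.

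For $j=1,\dots,n-2$ in turn, add to both sides an elementary complex in degrees $j$ and $j+1$, and extend $\theta$ to it by the matrix $\theta_j^{-1}$ in both degrees. This makes $\theta_1,\dots,\theta_{n-2}$ simple. The total torsion is unchanged, so $\theta_{n-1}$ is simple too.
\end{proof}

It remains to turn these good bases into tubes. We say that a good basis of $C_j(F)$ is {\bf realized} if, after a change of $F$ inside $Z_j$, it is the basis of tubes of the descending membranes. Different slabs can be treated independently.

\begin{lemma}\label{lemma:replace}
Let $1\le j\le n-2$. Suppose that the tubes of some disjoint $j$-membranes in $Z_j$, with bases in $N_{j-1}$, form a good basis. Suppose also that their cores are the cores of a handle decomposition of $K_{Z_j}$ and, if $j=1$, that their relations present $\pi$. Then this basis is realized by these membranes.
\end{lemma}

\begin{proof}
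Proposition~\ref{prop:sweeps}(3) gives the new function on a slab $Z'\subset Z_j$ between $N_{j-1}$ and a sphere $N'$. We show that the remaining slab $Y$ is a product. The hypothesis on the cores says that $K_Y$ is a product.

We have $\pi_1(X_{Z'})=\pi$, by hypothesis for $j=1$ and by \eqref{eq:pi} for $j\ge2$. Since $n-j+1\ge3$, also $\pi_1(X_{N'})=\pi$. Then $\pi_1(X_Y)=\pi$ by van Kampen's theorem. The inclusion $X_{Z'}\subset X_{Z_j}$ is given on relative chains by the matrix of the good basis, so it is a simple homotopy equivalence. By excision so is $X_{N'}\subset X_Y$. Now apply \eqref{eq:pi} to $N_j$ and use Proposition~\ref{prop:moves}(4).
\end{proof}

\begin{lemma}\label{lemma:middle}
Every good basis $(u_i)$ of $C_j(F)$, $2\le j\le n-2$, can be realized. For the cores one can take any system which represents the reductions of the $u_i$ and is obtained from the given cores by handle slides in $K_{Z_j}$.
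\end{lemma}

\begin{proof}
The level $K_{N_{j-1}}$ is connected and the attaching spheres have codimension at least $2$ in it. So every integral change of basis comes from handle slides, reordering and changes of orientation, and such a system of cores exists.

Consider a slide of the core of $\Delta_q$ over that of $\Delta_p$ along an arc $\gamma\subset K_{N_{j-1}}$. Take a parallel copy $\Delta'_p$ of the whole membrane $\Delta_p$. Along $\gamma$ choose a direction normal to $K$ which interpolates between the directions of $\Delta_q$ and $\Delta_p'$. The half-tube along $\gamma$ that joins the two cores extends in this direction to a quarter-tube that joins the two membranes and has its other face in $N_{j-1}$. The result is a membrane with the new core, disjoint from the membranes other than $\Delta_q$. Its tube is $t(\Delta_q)\pm m^st(\Delta_p)$ for some $s$. So Lemma~\ref{lemma:replace} applies, and we can carry out the slides one at a time.

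Afterwards the membranes $\Delta_i$ have the required cores, and their tubes $t_i$ satisfy
$$u_i=t_i+(1-m)\sum_l\lambda_{il}t_l,\qquad\lambda_{il}\in\Lambda.$$
Write each $\lambda_{il}$ as a sum of terms $\pm h$ with $h\in\pi$. For each term take a separate copy of the disc \eqref{eq:disc} representing $t_l$. Form its boundary connected sum with $\Delta_i$ along an arc in $X_{N_{j-1}}$ which starts in the interior of the base of $\Delta_i$. By \eqref{eq:pi} we can choose the arc and the orientation so that the lift of $\Delta_i$ changes by $\pm ht_l$. Then the tube changes by $\pm(1-m)ht_l$, while the core stays the same. By general position the arcs avoid one another, the bases and the discs. We obtain disjoint membranes with tubes $u_i$, and Lemma~\ref{lemma:replace} applies again.
\end{proof}

\begin{lemma}\label{lemma:one}
Let $(u_\rho)$ be a good basis of $C_1(F)$ in which $d_2=\Gamma+(1-m)\Phi$ for a Wirtinger presentation with the same column $g$ as $F$. Then $(u_\rho)$ is realized by membranes which give this presentation.
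\end{lemma}

\begin{proof}
Let $K_0\subset K_1$ be the parts of $K$ below $N_0$ and $N_1$. Thus $K_0$ is a union of discs and $K_1$ is a connected $1$-handlebody. The reductions of the $u_\rho$ form a basis of $H_1(K_1,K_0)$, and their boundaries are given by $\Gamma$. So $\Gamma$ is the incidence matrix of a connected graph.

Represent the edges of a maximal tree by paths in the given homology classes. The other edges then determine a basis of $H_1(K_1)$, which we lift to a basis of the free group $\pi_1(K_1)$. In this way all the reductions are represented by disjoint arcs in $K_{Z_1}$, and the union of these arcs with $K_0$ includes into $K_1$ as a homotopy equivalence. Free groups have trivial Whitehead group \cite{Stallings}. So by the $s$-cobordism theorem the arcs are the cores of a handle decomposition of $K_{Z_1}$.

For $\rho=(i,k,w)$ lift the core to a path in $T$ from the end of $a_i$ to the end of $a_k$. As a base take an arc in $X_{N_0}$ which follows the word $w$. Since $g_iw=g_k$, the core and the base lift to a closed loop. By \eqref{eq:pi} they bound a disc $\Delta_\rho$ in $X_{Z_1}$.

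The tube of $\Delta_\rho$ has the same reduction and the same boundary as $u_\rho$. Hence $u_\rho-t(\Delta_\rho)=(1-m)\alpha$ for a cycle $\alpha\in A_2(F)$. By the Hurewicz theorem $\alpha$ is represented by a $2$-sphere below $N_1$, which we can push into $X_{Z_1}$. Adding this sphere to $\Delta_\rho$ makes the tube equal to $u_\rho$. The discs become embedded and disjoint by general position, and Lemma~\ref{lemma:replace} finishes the proof.
\end{proof}

To treat the upper end we turn the sweep over.

\begin{lemma}\label{lemma:dual}
Let $u$ be a good basis of $C_j(F)$. There is a good basis $u'$ of $C_{n-j}(-F)$ whose image in $A^{\rm rel}(-F)$ is $1-m$ times the basis dual to $u$. If $u'$ is realized for $-F$, then $u$ is realized for $F$.
\end{lemma}

\begin{proof}
If $u$ has the matrix $\Theta$, then the dual basis has the matrix $(\Theta^{-1})^*=\Theta_0+\Psi(1-m)$, where $\Theta_0$ is invertible over $\Z$. Let $u'$ have the matrix $\Theta'=\Theta_0+(1-m)\Psi$, so that
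$$\Theta'(1-m)=(1-m)(\Theta^{-1})^*.$$
This says that $u'$ has the required image. It also shows that $\Theta\mapsto\Theta'$ is multiplicative, so $\Theta'$ is invertible over $R$. It is simple because invertible matrices $1+ab$ and $1+ba$ have the same class in $K_1(\Lambda)$.

Ascending membranes with tubes $u'$ represent the basis dual to $u$, since $1-m$ is not a zero divisor. By \S\ref{sec:ends} the corresponding descending membranes have the tubes $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The condition is necessary by Proposition~\ref{prop:sweeps}, because $A(F)$ is a cord model. Conversely, let $A$ be a cord model. By Lemmas~\ref{lemma:compare} and~\ref{lemma:stable} there is an ordered sweep with a splitting $C(F)=C\oplus E$ into summands spanned by good bases. We write
$$C_j(F)=P_j\oplus C_j\oplus Q_j,$$
where $d$ maps the basis of $P_{j+1}$ to the basis of $Q_j$, and $P_1=Q_{n-1}=0$. We create $c_1(F)$ further pairs of indices $2,3$ and $c_{n-1}(F)$ further pairs of indices $n-3,n-2$, and we count them as part of $E$.

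Step 1: index $1$. Add to the first Wirtinger presentation of $A$ a trivial triple $(1,1,1)$ for each basis vector of $Q_1$. Then Lemma~\ref{lemma:one} realizes the basis of $C_1\oplus Q_1$. The group $\pi_1(K_{N_1})$ is free. It has a basis $\ell_1,\dots,\ell_r$, with $r\le c_1(F)$, which consists of loops in the graph of $C_1$ and of one loop through each handle of $Q_1$.

Step 2: index $2$. Here we choose the cores with some care. Since $H_1(K)=0$, an integral change of basis in $C_2$ has the following effect. The reductions of $r$ of the basis vectors of $P_2\oplus C_2$, including all those of $P_2$, have the boundaries $\ell_1,\dots,\ell_r$. The reductions of all other basis vectors of $C_2(F)$ are cycles.

The attaching circles of the present $2$-handles of $K$ normally generate $\pi_1(K_{N_1})$, and at least $r$ of them are null-homotopic. By handle slides we turn these $r$ circles into $\ell_1,\dots,\ell_r$, and then we make all the other circles null-homotopic. The handles with null-homotopic circles now form a basis of the integral $2$-cycles. So we can reach the desired integral basis by sliding over these handles only, reorienting and reordering as needed. This does not change the homotopy classes of the circles. We realize the basis of $C_2(F)$ with the resulting cores by Lemma~\ref{lemma:middle}.

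Homotopic systems of circles in $K_{N_1}$ are isotopic. Hence in $K$ the handles of $P_2$ cancel the handles of $Q_1$. Moreover, the handles of $P_2\oplus C_2$ kill $\pi_1(K_{N_1})$.

Step 3: the other indices. In the bases of Lemma~\ref{lemma:dual} the complex $C(-F)$ splits in the same way, with the roles of $P$ and $Q$ exchanged. We have
$$\bigl(\Gamma'+(1-m)\Phi'\bigr)(1-m)=(1-m)\bigl(\Gamma'+\Phi'(1-m)\bigr).$$
So by \eqref{eq:top} the first differential of the summand corresponding to $C$ is $\Gamma'+(1-m)\Phi'$, up to a sign which we absorb into the basis. Steps 1 and 2 for $-F$ therefore take care of the indices $n-1$ and $n-2$. For $3\le j\le n-3$ we use Lemma~\ref{lemma:middle} directly.

Step 4: cancellation. All the bases are now realized. In each slab $Z_j$ we put the critical points of $P_j$ first, then those of $C_j$, and then those of $Q_j$. For $1\le j\le n-2$ let $Y_j$ be a slab containing exactly the critical points of $Q_j$ and $P_{j+1}$. We check that $Y_j$ satisfies the hypotheses of Proposition~\ref{prop:moves}(4).

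The points of $C_1$ and of $C_{n-1}$ already give presentations of $\pi$. So, as in \eqref{eq:pi}, the exteriors of $Y_j$ and of its two boundary levels all have the fundamental group $\pi$. The relative chain complex of $X_{Y_j}$ is the identity map $\Lambda\otimes_R P_{j+1}\to\Lambda\otimes_R Q_j$. Thus the lower end includes into $X_{Y_j}$ as a simple homotopy equivalence.

The cobordisms $K_{Y_1}$ and $K_{Y_{n-2}}$ are products by Step 2 and its counterpart for $-F$. For $2\le j\le n-3$ the same steps show that $K_{Y_j}$ and its two ends are simply connected. Its relative chain complex is acyclic and $n\ge6$, so it is a product by the $h$-cobordism theorem.

Hence every $Y_j$ is a product, and we remove its critical points. The resulting sweep has one critical point of index $j$ for each basis vector of $C_j$. Proposition~\ref{prop:sweeps}(1) turns it into a linear function on a knot isotopic to $K$.
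\end{proof}

\end{document}
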